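\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\Q}{{\sf Q}}
\newcommand{\Tm}{T_{\max}}
\numberwithin{equation}{section}

\title{\Large\sf A short construction of oscillatory solutions\\ to the critical Fujita equation in 6D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We give a short proof of a theorem of Harada on the equation $u_t=\Delta u+|u|u$ in $\R^6$. It provides a global radial solution and a scale $\lambda(t)$ such that, with $\Q$ the ground state,
\begin{itemize}
\item $u(\cdot,t)-\lambda(t)^{-2}\Q(\cdot/\lambda(t))\to0$ in $\dot H^1(\R^6)$ as $t\to\infty$,
\item $\liminf_{t\to\infty}\lambda(t)=0$ and $\limsup_{t\to\infty}\lambda(t)=\infty$.
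\end{itemize}
The same argument gives Harada's spreading and concentrating solutions with their exact rates. It uses neither gluing nor soliton resolution, and it never estimates the unstable mode. The datum is selected by connectedness, and the remainder is controlled by the dissipation of energy. Global existence and the law of the scale then follow from one identity.
\end{abstract}

\section{Introduction}
We study the Fujita equation with the Sobolev exponent in dimension $n=6$:
\begin{equation}\label{eq}
\begin{cases}
u_t=\Delta u+|u|u & \text{in } \R^6\times(0,\infty),\\
u(x,0)=u_0(x) & \text{on } \R^6.
\end{cases}
\end{equation}
It is the $L^2$ gradient flow of
\[
E[u]=\frac12\int_{\R^6}|\nabla u|^2dx-\frac13\int_{\R^6}|u|^3dx .
\]
The equation and the energy are invariant under $u\mapsto m^2u(mx,m^2t)$, $m>0$. The radial ground states are the stationary solutions
\[
\Q_\lambda(x)=\lambda^{-2}\Q(\tfrac x\lambda),\qquad
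\Q(x)=\bigl(1+\tfrac{|x|^2}{24}\bigr)^{-2},\qquad \lambda>0 .
\]
If a solution approaches this family, one would like to know how its scale $\lambda(t)$ behaves. The answer depends on the dimension and on the decay of the datum.

Marek Fila and John King \cite{FK} predicted the rates for positive data with a power tail. Most of these rates have been obtained by the inner-outer gluing method; see \cite{DMW} for $n=3$, \cite{WZZ,WZ} for $n=4$, \cite{LWZZ} for $n=5$ and \cite{WZ} for $n=6$. The following results are closer to our subject.
\begin{itemize}
\item For $n\geq7$, Charles Collot, Frank Merle and Pierre Rapha\"el \cite{CMR} showed that a solution which stays near the ground states converges to one of them. Junichi Harada \cite{H1} proved this for $n=6$ and data in $H^1$.
\item For the $2$-equivariant harmonic map heat flow, Stephen Gustafson, Kenji Nakanishi and Tai-Peng Tsai \cite{GNT} expressed the scale through an integral of the initial tail, and found that it can oscillate.
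\item For \eqref{eq} with data in $\dot H^1$, Harada \cite{H2} constructed by gluing a spreading, a concentrating and an oscillating solution. Related gluing constructions appear in \cite{HTZ,SWZZ}.
\item Uihyeon Jeong and Taegyu Kim \cite{JK} classified the $\dot H^1$-bounded radial solutions of \eqref{eq}, starting from the soliton resolution theorem of Shrey Aryan \cite{Ar}. They also constructed solutions with any number of bubbles and a prescribed tail.
\end{itemize}
Our aim is a direct proof of the three theorems of \cite{H2}. It relies only on classical inequalities and the local theory of \eqref{eq}.

\section{Main Result}
Fix $\beta\in(\frac12,1)$, $\kappa\in(0,\frac12)$ and a smooth function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put
\[
\theta_0(x)=
\begin{cases}
e^{-2} & \text{if } |x|\leq e,\\
|x|^{-2}(\log|x|)^{-\beta} & \text{if } |x|>e,
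\end{cases}
\qquad
\theta_\beta(\cdot,t)=e^{t\Delta}\theta_0 .
\]
The solutions below are radial and have the following regularity.
\begin{enumerate}[\rm(c1)]
\item $u\in C([0,\infty);\dot H^1(\R^6))$.
\item $u\in C(\R^6\times[0,\infty))\cap C^{2,1}(\R^6\times(0,\infty))$.
\item $u$ is bounded on $\R^6\times(0,T)$ for every $T>0$.
\end{enumerate}
We say that $u$ has \emph{scale $\lambda$ and outer profile $\vartheta$} if $\lambda\in C^1([0,\infty))$ is positive and, for some $t_I>0$,
\begin{equation}\label{form}
\begin{gathered}
u(x,t)=\Q_{\lambda(t)}(x)\chi_1+\vartheta(x,t+t_I)(1-\chi_1)+\text{error}(x,t),\\
\chi_1=\chi\Bigl(\frac{|x|}{\lambda(t)^\kappa(\sqrt t)^{1-\kappa}}\Bigr),
\qquad
\lim_{t\to\infty}\|\text{error}(\cdot,t)\|_{\dot H^1(\R^6)}=0 .
\end{gathered}
\end{equation}

\begin{thm}[Spreading Solution]\label{T1}
Let $A_1=2^{\beta-3}$. Equation \eqref{eq} has a positive radial solution satisfying {\rm(c1)--(c3)}, with outer profile $\theta_\beta$ and scale
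\[
\lambda(t)=(1+o(1))\,e^{\frac{5A_1}{4(1-\beta)}(\log t)^{1-\beta}}\qquad(t\to\infty).
\]
\end{thm}

\begin{thm}[Concentrating Solution]\label{T2}
Equation \eqref{eq} has a radial solution satisfying {\rm(c1)--(c3)} which changes sign at every time, with outer profile $-\theta_\beta$ and scale
\[
\lambda(t)=(1+o(1))\,e^{-\frac{5A_1}{4(1-\beta)}(\log t)^{1-\beta}}\qquad(t\to\infty).
\]
\end{thm}

For the oscillating solution we alternate the sign of the tail. Take any radii with
\begin{equation}\label{radii}
R_1>e,\qquad (\log R_{j+1})^{1-\beta}\geq3(\log R_j)^{1-\beta}\quad(j\geq1).
\end{equation}
In particular $R_{j+1}>2R_j$. Define $\Theta_\beta(\cdot,t)=e^{t\Delta}\Theta_0$, where
\[
\Theta_0(x)=
\begin{cases}
\theta_0(x) & \text{if } |x|<R_1,\\
(-1)^j\bigl(1-2\chi(\frac{|x|}{R_j})\bigr)\theta_0(x) & \text{if } R_j\leq|x|<R_{j+1}.
\end{cases}
\]
Thus $|\Theta_0|\leq\theta_0$, and $\Theta_0=(-1)^j\theta_0$ for $2R_j\leq|x|\leq R_{j+1}$.

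\begin{thm}[Oscillating Solution]\label{T3}
Equation \eqref{eq} has a radial solution satisfying {\rm(c1)--(c3)} which changes sign at every time, with outer profile $\Theta_\beta$ and a scale such that
\[
\liminf_{t\to\infty}\lambda(t)=0,\qquad\limsup_{t\to\infty}\lambda(t)=\infty .
\]
\end{thm}

All three theorems are deduced from the next one.

\begin{thm}[Solution with a Given Tail]\label{T4}
There is $\delta_0>0$ with the following property. For every radial $g\in\dot H^1(\R^6)$ with $\|\nabla g\|_{L^2}<\delta_0$, there is $a\in(-\frac12,\frac12)$ such that the solution of \eqref{eq} with $u_0=(1+a)\Q+g$ is global. Moreover, there are a positive $\lambda\in C^1([0,\infty))$ and $c\in\R$ such that, as $t\to\infty$,
\begin{gather}
\|u(t)-\Q_{\lambda(t)}\|_{\dot H^1}\to0,\qquad\lambda(t)=o(\sqrt t),\label{conv}\\
\log\lambda(t)=\frac5{16}\int_1^{\sqrt t}g(r)\,r\,dr+c+o(1).\label{law}
\end{gather}
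\end{thm}

\begin{rem}
Theorems \ref{T1}--\ref{T3} are Theorems 1--3 of \cite{H2}. The radii used there, $\log R_j=\frac12{\sf n}_1^{j/(1-\beta)}$ with ${\sf n}_1$ large, satisfy \eqref{radii}. The statements in \cite{H2} leave $A_1>0$ unspecified. The integral given for it in \cite[Section 4.2]{H2} equals $\frac18$, and our additional factor $2^\beta$ comes from $\log\sqrt t=\frac12\log t$. Gluing also yields pointwise bounds on the error. These are not part of the theorems, and we do not prove them.
\end{rem}

\begin{rem}
The law \eqref{law} and the existence of solutions obeying it are the one-bubble case of \cite[Theorems 1.4 and 1.5]{JK}, and the model for \eqref{law} is \cite[Theorem 1.2]{GNT}. Our contribution is the proof. We compare it with the outline in \cite[Section 1]{JK}, which covers a much larger class of solutions. That argument starts from soliton resolution, excludes blow-up by a localized modulation estimate, and derives the law of the largest scale by adapting the exterior argument of \cite[Section 9]{GNT}. Existence is a further step. Here existence is a connectedness argument, decay comes from the linear heat equation, and Lemma \ref{key} gives both global existence and \eqref{law}.
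\end{rem}

\begin{rem}
Several ideas are borrowed. The potential well goes back to \cite{PS}, and the choice of a datum between two open sets to work such as \cite{NST}. The use of the dissipation to bound the remainder in $L^2_t\dot H^2_x$ belongs to the energy method of \cite{CMR,KM,JK}. Correcting $\log\lambda$ by a linear functional of the remainder is the normal form idea of \cite{GNT}. In \cite{K,JK} the slowly decaying tail of the scaling direction is cancelled by the scaling direction of a second bubble. We cancel it by a solution of the backward heat equation instead.
\end{rem}

The proof of Theorem \ref{T4} has three steps. In Section \ref{S4} we choose $a$ so that the energy never falls below $E[\Q]$, which makes the total dissipation small. In Section \ref{S5} we show that this alone keeps the solution near the ground states. In Section \ref{S6} we compute the scale. Section \ref{S7} applies the result to the three tails.

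\section{Preliminary}
\subsection{Notation}
We write $\|\cdot\|_q$ for the norm of $L^q(\R^6)$, $\langle v,w\rangle=\int_{\R^6}vw\,dx$, $f(u)=|u|u$ and $\dot H^1=\{v\in L^3:\nabla v\in L^2\}$. The unit sphere of $\R^6$ has area $\pi^3$. In Sections 3--6 the letter $C$ denotes an absolute constant. Test functions are rescaled by
\[
\phi_{[\lambda]}(x)=\lambda^{-4}\phi(\tfrac x\lambda),
\qquad\text{so that}\quad
\|\phi_{[\lambda]}\|_{3/2}=\|\phi\|_{3/2},\quad
\|\phi_{[\lambda]}\|_2=\lambda^{-1}\|\phi\|_2 .
\]
We use three classical inequalities. The first is the sharp Sobolev inequality \cite{Au,Ta}:
\begin{equation}\label{sob}
\|v\|_3\leq\frac{\|\Q\|_3}{\|\nabla\Q\|_2}\|\nabla v\|_2\qquad(v\in\dot H^1).
\end{equation}
The second combines the Sobolev and Rellich inequalities (see \cite{DH} for the latter):
\begin{equation}\label{rel}
\|v\|_6+\bigl\||x|^{-2}v\bigr\|_2\leq C\|\Delta v\|_2\qquad(v\in\dot H^1,\ \Delta v\in L^2).
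\end{equation}
The third is Hardy's inequality on an interval:
\begin{equation}\label{hardy}
\Bigl\|\frac1{T-t}\int_t^Th(s)\,ds\Bigr\|_{L^2(0,T)}\leq2\|h\|_{L^2(0,T)} .
\end{equation}

\subsection{Linearization around the Ground State}
Put
\[
H_\lambda=\Delta+2\Q_\lambda,\qquad Z(x)=\frac{|x|^2-24}{(24+|x|^2)^3},\qquad P=\Q Z .
\]
Then $\pa_\lambda\Q_\lambda=1152\,\lambda Z_{[\lambda]}$. Differentiating $\Delta\Q_\lambda+\Q_\lambda^2=0$ in $\lambda$ gives $H_\lambda Z_{[\lambda]}=0$. Since $\|Z\|_2^2=\frac{\pi^3}{48}\int_0^\infty\frac{(s-1)^2s^2}{(1+s)^6}ds=\frac{\pi^3}{360}$, we have
\begin{equation}\label{const}
\langle\pa_\lambda\Q_\lambda,Z_{[\lambda]}\rangle=\frac{16\pi^3}{5\lambda},\qquad
\|\pa_\lambda\Q_\lambda\|_2\leq C .
\end{equation}
The explicit formulas also give
\begin{equation}\label{point}
\Q_\lambda\leq\frac{C\lambda}{|x|^3},\qquad
|Z_{[\lambda]}|\leq\frac1{|x|^4},\qquad
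|\pa_\lambda Z_{[\lambda]}|\leq\frac{C\lambda}{(\lambda^2+|x|^2)^3}.
\end{equation}
In particular $\|\pa_\lambda Z_{[\lambda]}\|_{6/5}\leq C$. The only spectral information we need is the following.

\begin{lem}\label{coer}
If $v\in\dot H^1$ is radial, $\Delta v\in L^2$ and $\langle v,P_{[\lambda]}\rangle=0$, then $\|\Delta v\|_2\leq C\|H_\lambda v\|_2$.
\end{lem}
\begin{proof}
By scaling, let $\lambda=1$. Suppose that such functions $v_k$ satisfy $\|\Delta v_k\|_2=1$ and $\|H_1v_k\|_2\to0$. By \eqref{rel}, a subsequence converges to a radial $v$, weakly in $L^6$ and strongly in $L^2_{\rm loc}$. Since $\Q\in L^3\cap L^\infty$, we get $\Q v_k\to\Q v$ in $L^2$. Hence $\|2\Q v\|_2=1$, $H_1v=0$ and $\langle v,P\rangle=0$. A radial solution of $H_1v=0$ on $\R^6$ is smooth and is determined by $v(0)$, so $v$ is a multiple of $Z$. As $\langle Z,P\rangle>0$, it follows that $v=0$, a contradiction.
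\end{proof}

\subsection{Standard Facts on the Cauchy Problem}
\begin{lem}\label{lin}
Let $0<T\leq\infty$, $v(0)\in\dot H^1$ and $F\in L^2(0,T;L^2)$. The solution $v\in C([0,T);\dot H^1)$ of $v_t=\Delta v+F$ satisfies
\[
\|\nabla v(t)\|_2^2+\int_0^t\|\Delta v\|_2^2\,ds\leq\|\nabla v(0)\|_2^2+\int_0^t\|F\|_2^2\,ds .
\]
It has a limit in $\dot H^1$ as $t\to T$, and this limit is zero if $T=\infty$.
\end{lem}
\begin{proof}
For the inequality, multiply by $-\Delta v$. If $T<\infty$, extend $F$ by zero. If $T=\infty$, apply the inequality to $v(t)-e^{(t-s)\Delta}v(s)$ for $t\geq s$. Free solutions tend to zero in $\dot H^1$ by Plancherel's theorem, so $\limsup_{t\to\infty}\|\nabla v(t)\|_2\leq\|F\|_{L^2(s,\infty;L^2)}$ for every $s$.
\end{proof}

\begin{lem}\label{loc}
For $u_0\in\dot H^1$, equation \eqref{eq} has a unique maximal solution $u\in C([0,\Tm);\dot H^1)$ with $u_t,\Delta u\in L^2_{\rm loc}([0,\Tm);L^2)$. It is radial if $u_0$ is, and it has the following properties.
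\begin{enumerate}[\rm(i)]
\item $E[u(t)]+\int_0^t\|u_t\|_2^2\,ds=E[u_0]$.
\item If $\Tm<\infty$, then $u(t)$ has no limit in $\dot H^1$ as $t\to\Tm$.
\item For $t<\Tm$, the map $u_0\mapsto u(t)$ is defined and continuous in $\dot H^1$ near $u_0$.
\item If $u_0$ is bounded and continuous, then $u$ is bounded and continuous on $\R^6\times[0,T]$ for $T<\Tm$, and is $C^{2,1}$ for $t>0$. It is positive if $u_0$ is.
\end{enumerate}
\end{lem}
\begin{proof}
This is the usual local theory (cf.\ \cite{W,BC}), and we recall the argument. Since $\|v\|_4^2\leq\|v\|_3\|v\|_6\leq C\|\nabla v\|_2\|\Delta v\|_2$, Lemma \ref{lin} bounds $v$ in $L^4(\R^6\times(0,T))$. Also $|f(v)-f(w)|\leq(|v|+|w|)|v-w|$. So the Duhamel map is a contraction on a small ball of this space once $e^{t\Delta}u_0$ is small there. The time $T$ can be chosen uniformly near any compact set of data. This gives existence, uniqueness, symmetry, (ii) and (iii). Multiplying by $u_t$ gives (i).

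For bounded data the contraction also works in $L^4\cap L^\infty$. While $u$ is bounded, $w=u^4$ satisfies
\[
\tfrac18\tfrac d{dt}\|w\|_2^2+\tfrac7{16}\|\nabla w\|_2^2\leq\|u\|_6\|w\|_2\|w\|_3 .
\]
As $\|u\|_6^2\in L^1_{\rm loc}([0,\Tm))$, \eqref{sob} and Gronwall's lemma bound $\|u\|_8$. Duhamel's formula and $\|e^{t\Delta}\|_{L^4\to L^\infty}\leq Ct^{-3/4}$ then bound $\|u\|_\infty$ up to any $T<\Tm$. The rest of (iv) follows from interior regularity and the maximum principle.
\end{proof}

\section{Choice of the Initial Data}\label{S4}
\begin{lem}\label{shoot}
For every $\delta\in(0,1)$ there is $\delta_0>0$ with the following property. If $g\in\dot H^1$ and $\|\nabla g\|_2<\delta_0$, then for some $a\in(-\frac12,\frac12)$ the solution with $u_0=(1+a)\Q+g$ satisfies
\[
\|\nabla(u_0-\Q)\|_2<\delta,\qquad E[u(t)]\geq E[\Q]\quad\text{for all }t\in[0,\Tm).
\]
\end{lem}
\begin{proof}
By \eqref{sob}, $\|\nabla v\|_2=\|\nabla\Q\|_2$ implies $E[v]\geq E[\Q]$. Hence $\{E<E[\Q]\}$ is the union of the two disjoint open sets
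\[
\mathcal O_\pm=\bigl\{v\in\dot H^1:\ E[v]<E[\Q],\ \pm(\|\nabla v\|_2-\|\nabla\Q\|_2)>0\bigr\}.
\]
Since $E[u(t)]$ is nonincreasing and $u$ is continuous in $\dot H^1$, a solution which enters one of these sets stays in it.

Fix $\alpha\in(0,\frac12)$ with $\alpha\|\nabla\Q\|_2<\frac\delta2$. From $\|\Q\|_3^3=\|\nabla\Q\|_2^2$ we get
\[
E[(1+a)\Q]=E[\Q]-\bigl(\tfrac{a^2}2+\tfrac{a^3}3\bigr)\|\nabla\Q\|_2^2 ,
\]
so $(1\pm\alpha)\Q\in\mathcal O_\pm$. Choose $\delta_0<\frac\delta2$ so that $(1\pm\alpha)\Q+g\in\mathcal O_\pm$ whenever $\|\nabla g\|_2<\delta_0$. Let $I_\pm$ be the set of $a\in[-\alpha,\alpha]$ for which the solution enters $\mathcal O_\pm$. These sets are disjoint, contain $\pm\alpha$, and are relatively open by Lemma \ref{loc} (iii). They cannot cover $[-\alpha,\alpha]$, and any remaining $a$ has the required properties.
\end{proof}

\section{Analysis of the Remainder}\label{S5}
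\subsection{Setting}
In Sections \ref{S5} and \ref{S6}, $g$ is radial and $u$ is given by Lemma \ref{shoot}. We will fix a small absolute constant $\eta>0$ first, and then a small $\delta$. Put $D(t)=\|u_t(t)\|_2$. By Lemma \ref{loc} (i),
\begin{equation}\label{diss}
\int_0^{\Tm}D^2\,dt\leq E[u_0]-E[\Q]\leq C\delta .
\end{equation}

Let $\mathcal F(v,\lambda)=\langle v-\Q_\lambda,P_{[\lambda]}\rangle$ and $c_0=1152\langle Z,P\rangle>0$. The norm $\|\lambda\pa_\lambda P_{[\lambda]}\|_{3/2}$ is finite and independent of $\lambda$. Thus, for small $\eta$,
\begin{equation}\label{ift}
\lambda\pa_\lambda\mathcal F(v,\lambda)=-c_0+\langle v-\Q_\lambda,\lambda\pa_\lambda P_{[\lambda]}\rangle\leq-\frac{c_0}2
\quad\text{if }\|\nabla(v-\Q_\lambda)\|_2<\eta .
\end{equation}
The implicit function theorem at $(\Q,1)$ gives $\lambda(0)=1+O(\delta)$ with $\mathcal F(u_0,\lambda(0))=0$. The function $(t,\lambda)\mapsto\mathcal F(u(t),\lambda)$ is $C^1$, because its $t$-derivative $\langle u,\Delta P_{[\lambda]}\rangle+\langle f(u),P_{[\lambda]}\rangle$ is continuous. So $\lambda(0)$ extends uniquely to a positive $C^1$ function on a maximal interval $[0,T_*)\subset[0,\Tm)$ on which
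\[
\epsilon(t)=u(t)-\Q_{\lambda(t)}
\quad\text{satisfies}\quad
\langle\epsilon,P_{[\lambda]}\rangle=0,\quad\|\nabla\epsilon\|_2<\eta .
\]
Note that $\|\nabla\epsilon(0)\|_2\leq C\delta$. Put $N=f(\Q_\lambda+\epsilon)-f(\Q_\lambda)-2\Q_\lambda\epsilon$. Since $f'(u)=2|u|$, we have $|N|\leq\epsilon^2$. The equation becomes
\begin{equation}\label{eps}
u_t=H_\lambda\epsilon+N,\qquad
\epsilon_t=\Delta\epsilon+F,\qquad
F=2\Q_\lambda\epsilon+N-\dot\lambda\,\pa_\lambda\Q_\lambda .
\end{equation}

\subsection{Estimates by the Dissipation}
\begin{lem}\label{rem}
If $\eta$, and then $\delta$, are small enough, we have
\begin{equation}\label{main}
\|\Delta\epsilon\|_2+|\dot\lambda|+\|F\|_2\leq CD\qquad\text{for a.e. }t\in(0,T_*).
\end{equation}
Moreover, $\|\nabla\epsilon\|_2\leq\frac\eta2$ on $[0,T_*)$, and $\epsilon(t)$ has a limit in $\dot H^1$ as $t\to T_*$. This limit is zero if $T_*=\infty$.
\end{lem}
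\begin{proof}
We have $\|N\|_2\leq\|\epsilon\|_3\|\epsilon\|_6\leq C\eta\|\Delta\epsilon\|_2$. Lemma \ref{coer} and \eqref{eps} give $\|\Delta\epsilon\|_2\leq CD+C\eta\|\Delta\epsilon\|_2$, and for small $\eta$ we absorb the last term. Differentiating $\mathcal F(u(t),\lambda(t))=0$ and using \eqref{ift}, we get
\[
|\dot\lambda|\leq C\lambda|\langle u_t,P_{[\lambda]}\rangle|\leq CD .
\]
Finally $F=u_t-\Delta\epsilon-\dot\lambda\,\pa_\lambda\Q_\lambda$, so $\|F\|_2\leq CD$ by \eqref{const}. This proves \eqref{main}. By \eqref{diss}, Lemma \ref{lin} now applies to $\epsilon$ on $[0,T_*)$. It gives $\|\nabla\epsilon\|_2^2\leq C\delta\leq\eta^2/4$ for small $\delta$, and the assertions about the limit.
\end{proof}

From now on $\eta$ and $\delta$ are fixed, and $\delta_0$ is the constant of Lemma \ref{shoot}.

\section{Analysis of the Scale}\label{S6}
\subsection{The Test Function}
We would like to test the equation against $Z_{[\lambda]}$. But $Z$ behaves like $|x|^{-4}$ at infinity and just fails to lie in $L^{3/2}$, so $\langle\epsilon,Z_{[\lambda]}\rangle$ need not exist. We therefore subtract a caloric function with the same tail. Put
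\[
G(x)=|x|^{-4}\int_0^{|x|^2/4}se^{-s}ds,\qquad K(x)=|x|^{-4}{\bf 1}_{|x|>1}.
\]
The function $G$ is smooth and $0<G\leq|x|^{-4}$. A direct computation shows that
\begin{equation}\label{cal}
\pa_\tau G_{[\sqrt\tau]}=\Delta G_{[\sqrt\tau]}=-\frac1{16\tau^3}e^{-\frac{|x|^2}{4\tau}} .
\end{equation}
(In fact $G_{[\sqrt\tau]}=e^{\tau\Delta}|x|^{-4}$.) Both $Z-K$ and $G-K$ are $O((1+|x|)^{-6})$, so they belong to $L^{3/2}$. For $\lambda,\sigma>0$ we have
\begin{equation}\label{split}
\begin{gathered}
Z_{[\lambda]}-G_{[\sigma]}=(Z-K)_{[\lambda]}+(K_{[\lambda]}-K_{[\sigma]})+(K-G)_{[\sigma]},\\
\|K_{[\lambda]}-K_{[\sigma]}\|_{3/2}=\bigl(\pi^3|\log\tfrac\sigma\lambda|\bigr)^{2/3}.
\end{gathered}
\end{equation}
Hence $Z_{[\lambda]}-G_{[\sigma]}\in L^{3/2}$.

\begin{lem}\label{key}
There is $A\in L^1(0,T_*)$ such that, for every $T\in(0,T_*)$,
\begin{equation}\label{id}
\frac{16\pi^3}5\log\frac{\lambda(T)}{\lambda(0)}
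=\langle\epsilon(0),Z_{[\lambda(0)]}-G_{[s_T]}\rangle+\int_0^TA\,dt+\mathcal R(T),
\end{equation}
where $s_T=\sqrt{T+\lambda(T)^2}$ and
\begin{equation}\label{R}
|\mathcal R(T)|\leq C\Bigl(\|\nabla\epsilon(T)\|_2+\frac1{\sqrt T}\int_0^TD\,dt+\|D\|_{L^2(T/2,T)}\Bigr).
\end{equation}
\end{lem}
\begin{proof}
Fix $T$, and for $t\in[0,T]$ put
\[
\sigma(t)=\sqrt{T-t+\lambda(T)^2},\qquad Y=G_{[\sigma(t)]},\qquad\Phi=Z_{[\lambda(t)]}-Y .
\]
Then $Y_t=-\Delta Y$ by \eqref{cal}, and $\Phi\in C^1([0,T];L^{3/2}\cap L^2)$. Since $\epsilon\in C([0,T];L^3)$ and $\epsilon_t\in L^2(0,T;L^2)$, the product rule applies to $\langle\epsilon,\Phi\rangle$. The functions $Z_{[\lambda]}$ and $Y$ lie in $L^2$ and their Laplacians lie in $L^{3/2}$, so we may also integrate by parts. From \eqref{eps}, \eqref{const} and $H_\lambda Z_{[\lambda]}=0$ we obtain
\[
\langle\epsilon_t,Z_{[\lambda]}\rangle=\langle N,Z_{[\lambda]}\rangle-\frac{16\pi^3}5\frac{\dot\lambda}\lambda,
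\qquad
\langle\epsilon_t,Y\rangle+\langle\epsilon,Y_t\rangle=\langle F,Y\rangle .
\]
Therefore
\begin{equation}\label{ode}
\frac d{dt}\Bigl(\frac{16\pi^3}5\log\lambda+\langle\epsilon,\Phi\rangle\Bigr)
=\underbrace{\langle N,Z_{[\lambda]}\rangle+\dot\lambda\langle\epsilon,\pa_\lambda Z_{[\lambda]}\rangle}_{=A}-\langle F,Y\rangle .
\end{equation}
The function $A$ does not depend on $T$. By \eqref{point}, \eqref{rel} and \eqref{main},
\[
|A|\leq\bigl\||x|^{-2}\epsilon\bigr\|_2^2+C|\dot\lambda|\|\epsilon\|_6\leq CD^2 ,
\]
so $A\in L^1(0,T_*)$. Integrating \eqref{ode} gives \eqref{id} with
\[
\mathcal R(T)=-\langle\epsilon(T),\Phi(T)\rangle-\int_0^T\langle F,Y\rangle\,dt .
\]
Since $\Phi(T)=(Z-G)_{[\lambda(T)]}$, the first term is bounded by $C\|\nabla\epsilon(T)\|_2$.

For $t<T/2$ we have $|\langle F,Y\rangle|\leq CD/\sigma\leq CD/\sqrt T$. This accounts for the second term in \eqref{R}.

For $t>T/2$ we use the expression for $F$ in \eqref{eps}. By \eqref{point},
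\[
|F|\leq\epsilon^2+C\lambda|x|^{-3}|\epsilon|+C\lambda|\dot\lambda||x|^{-4}.
\]
We have $0<Y\leq|x|^{-4}$, and scaling gives $\||x|^{-1}Y\|_2+\||x|^{-4}Y\|_1=C\sigma^{-2}$. Hence, by \eqref{rel} and \eqref{main},
\[
|\langle F,Y\rangle|
\leq\bigl\||x|^{-2}\epsilon\bigr\|_2^2+\frac{C\lambda}{\sigma^2}\Bigl(\bigl\||x|^{-2}\epsilon\bigr\|_2+|\dot\lambda|\Bigr)
\leq CD\Bigl(D+\frac\lambda{\sigma^2}\Bigr).
\]
Now
\[
\frac{\lambda(t)}{\sigma(t)^2}\leq\frac{\lambda(T)}{T-t+\lambda(T)^2}+\frac1{T-t}\int_t^T|\dot\lambda(s)|\,ds .
\]
In $L^2(0,T)$ the first term has norm at most $1$, and by \eqref{hardy} the second has norm at most $2\|\dot\lambda\|_{L^2(0,T)}$. By \eqref{main} and \eqref{diss}, it follows that $\|D+\lambda/\sigma^2\|_{L^2(0,T)}\leq C$. The Cauchy--Schwarz inequality on $(T/2,T)$ gives the last term in \eqref{R}.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
Suppose that $T_*<\infty$. Since $\dot\lambda\in L^2(0,T_*)$, the scale $\lambda(T)$ has a limit $\lambda_*\in[0,\infty)$ as $T\to T_*$, and $s_T$ has a finite positive limit. By \eqref{split}, \eqref{R} and \eqref{diss}, the right-hand side of \eqref{id} stays bounded. Hence $\lambda_*>0$. Together with Lemma \ref{rem}, this shows that $u(t)=\Q_{\lambda(t)}+\epsilon(t)$ converges in $\dot H^1$, so $T_*<\Tm$ by Lemma \ref{loc} (ii). As $\|\nabla(u(T_*)-\Q_{\lambda_*})\|_2\leq\frac\eta2$, \eqref{ift} and the implicit function theorem extend $\lambda$ beyond $T_*$. This contradicts maximality. Thus $T_*=\Tm=\infty$, and $\epsilon(t)\to0$ in $\dot H^1$ by Lemma \ref{rem}.

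Since $D\in L^2(0,\infty)$, we have $\int_0^TD\,dt=o(\sqrt T)$. By \eqref{main}, $\lambda(T)=o(\sqrt T)$, which completes \eqref{conv}. It also follows that $s_T/\sqrt T\to1$ and $\mathcal R(T)\to0$.

It remains to evaluate the pairing in \eqref{id} by means of \eqref{split}. The function $(Z-K)_{[\lambda(0)]}$ does not depend on $T$. Next, $K_{[\sqrt T]}-K_{[s_T]}\to0$ in $L^{3/2}$. Finally, $(K-G)_{[s_T]}\to0$ weakly in $L^{3/2}$, because it is a norm-preserving dilation of a fixed function and $s_T\to\infty$. Therefore
\begin{align*}
\langle\epsilon(0),Z_{[\lambda(0)]}-G_{[s_T]}\rangle
&=\text{const}+\langle\epsilon(0),K_{[\lambda(0)]}-K_{[\sqrt T]}\rangle+o(1)\\
&=\text{const}+\pi^3\int_{\lambda(0)}^{\sqrt T}\epsilon(r,0)\,r\,dr+o(1).
\end{align*}
Since $\epsilon(r,0)-g(r)=O(r^{-4})$ and $A\in L^1(0,\infty)$, identity \eqref{id} gives \eqref{law}. \qed

\section{Proof of Theorems \ref{T1}--\ref{T3}}\label{S7}
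Let $\vartheta_0$ be $\theta_0$, $-\theta_0$ or $\Theta_0$, respectively, and put $\vartheta(\cdot,t)=e^{t\Delta}\vartheta_0$. The function $\vartheta_0$ is radial, bounded and continuous. It belongs to $\dot H^1$, since $|\nabla\vartheta_0|=O(|x|^{-3}(\log|x|)^{-\beta})$ at infinity and $\beta>\frac12$. Hence $\vartheta(\cdot,t)\to0$ in $\dot H^1$. Choose $t_I>0$ so large that Theorem \ref{T4} applies to $g=\vartheta(\cdot,t_I)$, and let $u$ and $\lambda$ be given by that theorem. By Lemma \ref{loc}, $u$ satisfies (c1)--(c3).

By Plancherel's theorem, $\|g-\vartheta_0\|_2\leq\sqrt{t_I}\,\|\nabla\vartheta_0\|_2$. Since $K\in L^2$, the integral $\int_1^\infty|g-\vartheta_0|\,r\,dr$ is finite. So \eqref{law} becomes
\begin{equation}\label{law2}
\log\lambda(t)=\frac5{16}\int_e^{\sqrt t}\vartheta_0(r)\,r\,dr+\text{const}+o(1).
\end{equation}

\medskip\noindent{\bf The sign.}
If $\vartheta_0=\theta_0$, then $u_0>0$ and so $u>0$. In the other two cases the negative part of $\vartheta_0$ is not in $L^2$. On the other hand $u(t)-\vartheta_0\in L^2$, because $u(t)-u_0$, $\Q$ and $g-\vartheta_0$ all belong to $L^2$. Hence $u(t)$ takes negative values for every $t$. It also takes positive values. Otherwise the maximum principle would give $u\leq0$ at all later times, contrary to \eqref{conv}.

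\medskip\noindent{\bf The scale in Theorems \ref{T1} and \ref{T2}.}
For $\vartheta_0=\pm\theta_0$, formula \eqref{law2} reads
\[
\log\lambda(t)=\pm\frac{5A_1}{4(1-\beta)}(\log t)^{1-\beta}+\log m+o(1)
\]
for some $m>0$. Replace $u$ by $m^2u(mx,m^2t)$ and $\lambda(t)$ by $\lambda(m^2t)/m$. This preserves (c1)--(c3), the sign properties and \eqref{conv}. It removes the term $\log m$, since $(\log m^2t)^{1-\beta}-(\log t)^{1-\beta}\to0$.

\medskip\noindent{\bf The scale in Theorem \ref{T3}.}
Put $\ell_j=(\log R_j)^{1-\beta}$, so that $(\log2R_j)^{1-\beta}\leq\ell_j+1$. By \eqref{radii},
\begin{align*}
(-1)^j\int_e^{R_{j+1}}\Theta_0(r)\,r\,dr
&\geq\int_{2R_j}^{R_{j+1}}\frac{dr}{r(\log r)^\beta}-\int_e^{2R_j}\frac{dr}{r(\log r)^\beta}\\
&\geq\frac{\ell_{j+1}-2\ell_j-2}{1-\beta}\geq\frac{\ell_j-2}{1-\beta}\to\infty .
\end{align*}
By \eqref{law2}, $\lambda(R_{j+1}^2)$ tends to $\infty$ along even $j$ and to $0$ along odd $j$.

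\medskip\noindent{\bf The form \eqref{form}.}
In all three cases
\[
\text{error}=(u-\Q_\lambda)+\Q_\lambda(1-\chi_1)-\vartheta(\cdot,t+t_I)(1-\chi_1).
\]
Let $\rho=\lambda^\kappa(\sqrt t)^{1-\kappa}$. The norm $\|\nabla\chi_1\|_6$ does not depend on $\rho$, so
\[
\|\nabla(v(1-\chi_1))\|_2\leq\|\nabla v\|_{L^2(|x|>\rho)}+\|\nabla\chi_1\|_6\|v\|_{L^3(|x|>\rho)}\qquad(v\in\dot H^1).
\]
For $v=\Q_\lambda$ the right-hand side tends to zero, because $\rho/\lambda=(\sqrt t/\lambda)^{1-\kappa}\to\infty$ by \eqref{conv}. For $v=\vartheta(\cdot,t+t_I)$ it tends to zero because $v\to0$ in $\dot H^1$. Since also $u-\Q_\lambda\to0$ in $\dot H^1$, this proves \eqref{form}, and Theorems \ref{T1}--\ref{T3} follow. \qed

\end{document}
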